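\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\En}{\mathrm{E}}
\newcommand{\Mo}{\mathrm{P}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

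\title[Dominant energy shields by orthogonal projection]{A short proof of the positive mass theorem for spin initial data sets with dominant energy shields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cecchini, Lesourd and Zeidler that an asymptotically flat end of a spin initial data set satisfies $\En>|\Mo|$ if it is protected by a dominant energy shield. The same argument yields their bound on how far an end with $\En<|\Mo|$ can be extended, and hence the positive mass theorem with arbitrary ends. We work with the usual Dirac--Witten operator and replace the construction of a Witten spinor by one orthogonal projection in $L^2$. No second timelike direction, weighted Sobolev spaces or Fredholm theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{initial data set} $(M^n,g,k)$ consists of a Riemannian manifold and a symmetric $2$-tensor. Its energy and momentum densities are
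\[
\mu=\tfrac12\bigl(\scal_g+(\tr k)^2-|k|^2\bigr),\qquad J=\dv k-\dd\tr k,
\]
and the \emph{dominant energy condition} reads $\mu\geq|J|$. For complete asymptotically flat data satisfying this condition, the positive mass theorem asserts that the ADM energy and momentum of each end obey $\En\geq|\Mo|$. It goes back to Schoen--Yau \cite{SY} and Witten \cite{W}; see also \cite{PT,EHLS}. In the spin case, Bartnik--Chru\'sciel \cite{BC} showed that the other ends may be arbitrary.

Lesourd--Unger--Yau \cite{LUY} discovered, for $k=0$, that a region of sufficiently positive scalar curvature shields an end from incompleteness behind it. Further Riemannian results are due to Lee--Lesourd--Unger \cite{LLU} and, by spinor methods, to Cecchini--Zeidler \cite{CZ}. The following version for initial data sets was introduced by Cecchini--Lesourd--Zeidler \cite{CLZ}.

Along a boundary with inward unit normal $\nu$, we write
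\[
\beta=H-\tfrac1{n-1}\,|k(\nu,\cdot)^\top|.
\]
Here $\top$ denotes the tangential part, and the mean curvature $H$ is normalized to be $+1$ on the boundary of the unit ball.

\begin{defi}\label{def:shield}
A \emph{dominant energy shield} in $(M,g,k)$ consists of non-empty connected open sets $U_0,U_1,U_2$ with $\overline U_2\subset U_1$, $\overline U_1\subset U_0$ and $U_2\neq U_1$, such that $\overline U_0$ is a complete manifold with compact boundary $\partial U_0$ and
\begin{enumerate}
\item $\mu-|J|\geq0$ on $U_0$,
\item $\mu-|J|\geq\sigma n(n-1)$ on $U_1\setminus U_2$ for some $\sigma>0$,
\item $\beta>-\Psi(d,l)$ on $\partial U_0$.
\end{enumerate}
Here $d=\dist(\partial U_2,\partial U_1)$, $l=\dist(\partial U_1,\partial U_0)$ and, with $\kappa=\sqrt\sigma n/2$ and $\lambda(d)=\kappa\tan(\kappa d)$,
\[
\Psi(d,l)=\begin{cases}\dfrac2n\,\dfrac{\lambda(d)}{1-l\lambda(d)}&\text{if $\kappa d<\pi/2$ and $l\lambda(d)<1$,}\\[1ex] \infty&\text{otherwise.}\end{cases}
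\]
\end{defi}

The requirement $U_2\ne U_1$ is automatic if $\partial U_0\neq\emptyset$. It is implicit in \cite{CLZ}, since without it Euclidean space would carry a shield. Our purpose is to give a simpler proof of the main result of that paper.

\begin{thmx}[{\cite[Theorem A]{CLZ}}]\label{thm:A}
Let $(M^n,g,k)$, $n\geq3$, contain an asymptotically flat end $\cE$ and a dominant energy shield with $\cE\subset U_2$. If $U_0$ is spin, then $\En_\cE>|\Mo_\cE|$.
\end{thmx}

In \cite{CLZ} it is also assumed that $\overline{U_0\setminus\cE}$ is compact. We will not need this. The next two results come out of the same argument.

\begin{thmx}[{\cite[Theorem B]{CLZ}}]\label{thm:B}
For every asymptotically flat end $(\cE^n,g,k)$ with $n\geq 3$ and $\En_\cE<|\Mo_\cE|$ there is a number $R>0$ with the following property. Let $(M,g,k)$ be an initial data set without boundary that contains $\cE$ as an open subset, and let $\cN$ be the open $R$-neighborhood of $\cE$ in $M$. Then $\overline\cN$ is incomplete, or $\mu<|J|$ somewhere in $\cN$, or $\cN$ is not spin.
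\end{thmx}

\begin{thmx}[{\cite{BC}, \cite[Theorem C]{CLZ}}]\label{thm:C}
In a complete spin initial data set of dimension $n\geq3$ without boundary and with $\mu\geq|J|$, every asymptotically flat end satisfies $\En_\cE\geq|\Mo_\cE|$.
\end{thmx}

The proof in \cite{CLZ} adds a second timelike direction to the spinor bundle and derives a Schr\"odinger--Lichnerowicz formula for a new connection. It then solves a boundary value problem, using Fredholm theory on weighted Sobolev spaces and a weighted Poincar\'e inequality for non-metric connections. For Theorem~\ref{thm:B} this is done, with uniform estimates, for a family of domains and potentials. Liu \cite{Liu} follows this strategy for non-compact boundaries. For recent work without the spin assumption, by different methods, see \cite{HKLZ,Ts}.

Two observations allow us to omit these steps. First, the Dirac--Witten operator $\tD$ is symmetric. An \emph{imaginary} scalar potential $i\psi$ therefore produces no cross term with $\tr k$, and the estimate for $\tD+i\psi$ follows from Witten's by one integration by parts. Second, Witten's inequality holds for all spinors, so it is enough to make $\|(\tD+i\psi)u\|_{L^2}$ small. The infimum of this quantity is the norm of an $L^2$-solution of the adjoint equation, and a linear cut-off function shows that this solution is small. In particular, Theorem~\ref{thm:B} requires neither a potential nor a boundary condition. The only fact about elliptic equations that we quote is interior $H^1$-regularity. We do not discuss the rigidity statement \cite[Theorem D]{CLZ}.

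\begin{rem}
Several ingredients are borrowed. The use of a potential satisfying a Riccati inequality, and its profile, come from \cite{CZ0,CZ,CLZ}. In \cite[\S2.3]{CZ} it is pointed out that the Riemannian Callias operator amounts to the pair $D\pm i\psi$. Our boundary condition is the MIT bag condition, which Almaraz--de~Lima--Mari \cite{ALM} used for the Dirac--Witten operator in connection with the term $|k(\nu,\cdot)^\top|$. Cutting off $L^2$-harmonic spinors is a classical device \cite{GL}, and the treatment of complete manifolds in \cite{BC} is the closest predecessor of our Proposition~\ref{prop:approx}.
\end{rem}

Section~\ref{sec:notation} fixes notation and recalls Witten's identity. Section~\ref{sec:potential} contains the basic estimate, and Section~\ref{sec:proofs} the proofs of the theorems. In Appendix~\ref{app} we reduce boundary regularity to interior regularity by a reflection.

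\section{Notations and Definitions}\label{sec:notation}

Throughout, $n\geq3$ and $(g,k)$ is locally of class $C^{2,\alpha}\times C^{1,\alpha}$. An \emph{asymptotically flat end} is an open set $\cE$ with a chart $x$ onto the complement of a closed ball in $\mathbb R^n$, such that $\mu$ and $J$ are integrable on $\cE$ and
\[
g_{ij}-\delta_{ij}=O_2(|x|^{-\tau}),\qquad k_{ij}=O_1(|x|^{-\tau-1})\qquad\text{for some }\tau>\tfrac{n-2}2 .
\]
Summing over repeated indices, its ADM energy and momentum are
\begin{align*}
\En_\cE&=\frac1{2(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{|x|=r}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{r},\\
(\Mo_\cE)_i&=\frac1{(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{|x|=r}\bigl(k_{ij}-(\tr k)g_{ij}\bigr)\frac{x^j}{r},
\end{align*}
where $\omega_{n-1}$ is the volume of the unit sphere $S^{n-1}$. We abbreviate
\[
m=\tfrac12(n-1)\omega_{n-1}\bigl(\En_\cE-|\Mo_\cE|\bigr).
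\]
An \emph{exterior region} is a closed set with a chart onto $\{|x|\geq r_0\}$, $r_0>0$, that agrees with the asymptotically flat chart outside a compact set. We fix one of the form $A_0=\{|x|\geq r_0\}\subset\cE$.

Let $(X,g,k)$ be a connected spin initial data set, not necessarily complete, with compact and possibly empty boundary, whose interior contains $\cE$. Let $S$ be the usual bundle of spacetime spinors. It is the sum of two copies of the complex spinor bundle, with Clifford multiplication $c$ acting with opposite signs on the summands and with $\epsilon_0$ interchanging them. Thus $c(\xi)$ is skew-Hermitian, $c(\xi)^2=-|\xi|^2$, and $\epsilon_0$ is a parallel Hermitian involution anticommuting with every $c(\xi)$. We identify vectors and covectors. Witten's connection and the Dirac--Witten operator are
\[
\tn_\xi=\nabla_\xi+\tfrac12c(k(\xi,\cdot))\epsilon_0,\qquad
\tD=\sum_jc(e_j)\tn_{e_j}=D-\tfrac12(\tr k)\epsilon_0 ,
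\]
where $D$ is the Dirac operator. The operator $\tD$ is formally self-adjoint. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(X,S)$.

Along $\partial X$, the endomorphism $\chi=ic(\nu)$ is a Hermitian involution. We set
\[
\cC_\pm=\{\text{compactly supported $H^1$-sections $v$ with $\chi v=\pm v$ on $\partial X$}\}.
\]

Orthonormalizing the coordinate frame trivializes $S$ over $\cE$. Fix a spinor $u_0$ supported in the interior of $A_0$ which, for large $|x|$, is a constant unit spinor with $c(\Mo_\cE)\epsilon_0u_0=-|\Mo_\cE|u_0$. This is possible because $c(\Mo_\cE)\epsilon_0$ has square $|\Mo_\cE|^2$ and anticommutes with $\epsilon_0$. Since $|\tn u_0|=O(|x|^{-\tau-1})$, both $\tn u_0$ and $\tD u_0$ lie in $L^2$. The end $\cE$ is simply connected, so $S|_\cE$ and $u_0$ do not depend on $X$.

We quote Witten's computation \cite{W,PT}; see \cite[Chapter 8]{Lee} for all dimensions. For a $C^2$-spinor $u$, the $1$-form $Y(\xi)=\re\langle\tn_\xi u+c(\xi)\tD u,u\rangle$ satisfies
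\begin{equation}\label{eq:witten}
\dv Y=|\tn u|^2-|\tD u|^2+\tfrac12\langle(\mu+c(J)\epsilon_0)u,u\rangle .
\end{equation}
Moreover, if $u=u_0$ for large $|x|$, then the outward flux of $Y$ through $\{|x|=r\}$ tends to $m$ as $r\to\infty$.

\section{Dirac--Witten operators with imaginary potential}\label{sec:potential}

\begin{defi}
A bounded Lipschitz function $\psi\colon X\to\mathbb R$ is an \emph{admissible potential} if it vanishes on $\cE$ and
\begin{equation}\label{eq:adm}
\tfrac12(\mu-|J|)+\tfrac{n-1}n\bigl(\psi^2-|\dd\psi|\bigr)\geq0\ \text{ a.e.\ on }X,\qquad \beta+\tfrac2n\psi\geq0\ \text{ on }\partial X.
\end{equation}
\end{defi}

Given such a $\psi$, let $W\supset\cE$ be any open set on which it vanishes. Then $\mu\geq|J|$ on $W$, and we put
\[
Q(u)=\int_W\Bigl(|\tn u|^2+\tfrac12(\mu-|J|)|u|^2\Bigr)\geq0 .
\]

\begin{prop}\label{prop:estimate}
If $\psi$ is admissible, then
\begin{align}
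Q(u)&\leq\|(\tD+i\psi)u\|^2+m&&\text{for }u\in u_0+\cC_+,\label{eq:plus}\\
Q(u)&\leq\|(\tD-i\psi)u\|^2&&\text{for }u\in\cC_-.\label{eq:minus}
\end{align}
\end{prop}

\begin{proof}
We treat both cases together, with upper signs and $m'=m$ in the first, and lower signs and $m'=0$ in the second. By approximation we may assume that $u$ is $C^2$.

Along $\partial X$, let $T=\sum_{a<n}c(\nu)c(e_a)\nabla_{e_a}$ for a tangential orthonormal frame $(e_a)$. Then
\[
Y(\nu)=\re\langle Tu,u\rangle+\tfrac12\bigl\langle c\bigl(k(\nu,\cdot)-(\tr k)\nu\bigr)\epsilon_0u,u\bigr\rangle .
\]
The involution $\chi$ anticommutes with $c(\nu)c(e_a)$, and $\sum_ac(e_a)c(\nabla_{e_a}\nu)=(n-1)H$. Hence $T\chi+\chi T=(n-1)H\chi$, and $\chi u=\pm u$ gives $\langle Tu,u\rangle=\frac{n-1}2H|u|^2$. As $\chi$ also anticommutes with $c(\nu)\epsilon_0$, we have $\langle c(\nu)\epsilon_0u,u\rangle=0$. Therefore $Y(\nu)\geq\frac{n-1}2\beta|u|^2$, and integrating \eqref{eq:witten} gives Witten's inequality
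\begin{equation}\label{eq:W}
m'+\|\tD u\|^2\geq\int_X\Bigl(|\tn u|^2+\tfrac12(\mu-|J|)|u|^2\Bigr)+\tfrac{n-1}2\int_{\partial X}\beta|u|^2 .
\end{equation}

Now consider the real $1$-form $Z(\xi)=\langle ic(\xi)u,u\rangle$. It satisfies $|Z|\leq|u|^2$ and $Z(\nu)=\pm|u|^2$. Because $\epsilon_0$ is Hermitian, $\dv Z=2\re\langle iDu,u\rangle=2\re\langle i\tD u,u\rangle$. Thus
\[
|(\tD\pm i\psi)u|^2=|\tD u|^2+\psi^2|u|^2\mp\psi\dv Z .
\]
Since $\psi Z$ has compact support, integration by parts yields
\begin{equation}\label{eq:P}
\|(\tD\pm i\psi)u\|^2\geq\|\tD u\|^2+\int_X\bigl(\psi^2-|\dd\psi|\bigr)|u|^2+\int_{\partial X}\psi|u|^2 .
\end{equation}

Add $\frac{n-1}n$ times \eqref{eq:P} to \eqref{eq:W}. By the Cauchy--Schwarz inequality, $|\tn u|^2-\frac1n|\tD u|^2\geq0$. Together with \eqref{eq:adm}, this allows us to discard the integrals over $\partial X$ and $X\setminus W$. What remains is
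\[
m'+\tfrac{n-1}n\|(\tD\pm i\psi)u\|^2\geq Q(u)-\tfrac1n\int_W|\tD u|^2 .
\]
As $\tD u=(\tD\pm i\psi)u$ on $W$, the claim follows.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

We begin with an estimate along the rays of the end.

\begin{lem}\label{lem:ray}
Let $A$ be an exterior region and let $K\subset A$ be compact. There is a constant $C$, depending only on $K$ and the data on $A$, such that every $u\in H^1_{\mathrm{loc}}(A,S)$ satisfies the following.
\begin{enumerate}
\item[(i)] If $u\in L^2(A)$, then $\|u\|_{L^2(K)}\leq C\|\tn u\|_{L^2(A)}$.
\item[(ii)] If $|u|=1$ outside a compact set, then $\vol(K)\leq C\bigl(\|u\|_{L^2(K)}^2+\|\tn u\|_{L^2(A)}^2\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
On $A$, the metric is uniformly equivalent to the Euclidean one. For almost every $\theta\in S^{n-1}$, the function $r\mapsto|u(r\theta)|$ is locally absolutely continuous with
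\[
\bigl|\partial_r|u|\bigr|\leq C\bigl(|\tn u|+r^{-\tau-1}|u|\bigr).
\]
Both $r^{-\tau-1}$ and $r^{1-n}$ are integrable on $[r_0,\infty)$. Gr\"onwall's inequality and the Cauchy--Schwarz inequality therefore give, for all $r,s\geq r_0$,
\[
|u(r\theta)|^2\leq C\bigl(|u(s\theta)|^2+G(\theta)\bigr),\qquad G(\theta)=\int_{r_0}^\infty|\tn u|^2(t\theta)\,t^{n-1}\,\dd t .
\]
Note that $\int_{S^{n-1}}G\leq C\|\tn u\|_{L^2(A)}^2$. In case (i) we have $\liminf_{s\to\infty}|u(s\theta)|=0$ for almost every $\theta$, and we integrate the resulting bound over $r\theta\in K$. In case (ii) we take $r$ large and integrate over $s\theta\in K$.
\end{proof}

The next proposition takes the place of the existence theory for the Witten equation.

\begin{prop}\label{prop:approx}
For every $\delta>0$ there is $R_\delta>0$, depending only on $\delta$ and $(\cE,g,k)$, with the following property. Suppose that $\psi$ is an admissible potential on $X$, and that each compact subset of $\cE$ has a compact closed $R_\delta$-neighborhood in $X$. Then
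\[
\inf_{u\in u_0+\cC_+}\|(\tD+i\psi)u\|\leq\delta .
\]
\end{prop}

\begin{proof}
Choose a compact set $K\subset A_0$ with $\|\tD u_0\|_{L^2(A_0\setminus K)}\leq\delta/2$, and let $C$ be its constant from Lemma~\ref{lem:ray}. Choose $R=R_\delta>0$ with $C\|\tD u_0\|/R\leq\delta/2$. These choices involve only the end.

Let $w$ be the orthogonal projection of $(\tD+i\psi)u_0=\tD u_0$ onto the orthogonal complement of $(\tD+i\psi)\cC_+$ in $L^2(X,S)$. The infimum in question equals $\|w\|$, and $\|w\|^2=(w,\tD u_0)$. Orthogonality means that $(w,\tD v)=(i\psi w,v)$ for all $v\in\cC_+$. By Lemma~\ref{lem:reg}, $w$ is locally $H^1$ up to the boundary, and
\[
(\tD-i\psi)w=0,\qquad \chi w=-w\ \text{ on }\partial X .
\]

For $j>r_0$ let $K_j=\{r_0\leq|x|\leq j\}$ and $f=\max\{0,\,1-\dist(\cdot,K_j)/R\}$. By hypothesis $f$ has compact support, so $fw\in\cC_-$, and \eqref{eq:minus} gives
\[
\|\tn w\|_{L^2(K_j)}^2\leq Q(fw)\leq\|c(\dd f)w\|^2\leq R^{-2}\|w\|^2 .
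\]
Letting $j\to\infty$ and applying Lemma~\ref{lem:ray}(i), we obtain $\|w\|_{L^2(K)}\leq C\|w\|/R$. Since $\tD u_0$ is supported in $A_0$,
\[
\|w\|^2=(w,\tD u_0)\leq\|w\|_{L^2(K)}\|\tD u_0\|+\tfrac\delta2\|w\|\leq\delta\|w\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X=\overline U_0$. We first find an admissible potential $\psi$ that vanishes on a connected open set $W$ with $\overline U_2\subset W\subset U_0$.

If $\partial X$ is empty or $\beta\geq0$, take $\psi=0$ and $W=U_0$. Otherwise, $b=\max_{\partial X}(-\beta)$ satisfies $0<b<\Psi(d,l)$, so that $0<d<\infty$ and $l<\infty$. The function $\Psi(\cdot,l)$ is continuous with values in $[0,\infty]$. Hence there is $a\in(0,d)$ with $\Psi(d-a,l)>b$. Let $h\colon[0,\infty)\to[0,\infty]$ be the continuous function determined by
\[
h=0\ \text{ on }[0,a],\qquad h'=h^2+\kappa^2\ \text{ on }(a,d),\qquad h'=h^2\ \text{ on }(d,\infty),
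\]
with $h=\infty$ from the blow-up time on. Solving these equations gives $h(d+l)=\frac n2\Psi(d-a,l)$, whether or not this value is finite. With distances measured in $X$, put
\[
t=\dist(\cdot,U_2),\qquad\psi=\min\{h(t),\tfrac n2b\},\qquad W=\{t<a\}.
\]
Then $\psi$ is bounded and Lipschitz, and it vanishes on the connected set $W$. A path from $U_2$ to $X\setminus U_1$ has length at least $d$, and a path from $U_2$ to $\partial X$ has length at least $d+l$. Consequently $\{0<t<d\}\subset U_1\setminus U_2$, and $\psi=\frac n2b$ on $\partial X$. The latter gives the boundary inequality in \eqref{eq:adm}. Almost everywhere, $|\dd\psi|\leq\psi^2+\kappa^2$ on $\{0<t<d\}$ and $|\dd\psi|\leq\psi^2$ elsewhere. Since
\begin{equation}\label{eq:slack}
\tfrac{n-1}n\kappa^2=\tfrac14\sigma n(n-1)\leq\tfrac12(\mu-|J|)\qquad\text{on }U_1\setminus U_2 ,
\end{equation}
the interior inequality holds as well. Thus $\psi$ is admissible.

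Now suppose that $m\leq0$. As $X$ is complete, Proposition~\ref{prop:approx} applies for every $\delta>0$. It provides $u_j\in u_0+\cC_+$ with $\|(\tD+i\psi)u_j\|\to0$, and then $Q(u_j)\to0$ by \eqref{eq:plus}.

Since $U_1$ is connected and $U_2\neq U_1$, there is a point $p\in\partial U_2$. It lies in $W$ and in $U_1\setminus U_2$, so $\mu>|J|$ near $p$. Because $W$ is connected, some compactly supported diffeomorphism of $W$ sends an interior point of $A_0$ to $p$. The image $A\subset W$ of $A_0$, with the transported chart, is an exterior region. It contains a small closed ball $K$ around $p$ on which $\mu>|J|$. From $Q(u_j)\to0$ we get
\[
\|u_j\|_{L^2(K)}^2+\|\tn u_j\|_{L^2(A)}^2\to0 ,
\]
which contradicts Lemma~\ref{lem:ray}(ii). Hence $m>0$.
\end{proof}

\begin{rem}
Condition (2) of Definition~\ref{def:shield} entered only through \eqref{eq:slack} and the positivity of $\mu-|J|$ at $p$. Its right-hand side may therefore be halved. The same slack is present in the estimates of \cite{CLZ}.
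\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $m<0$. Choose $\delta>0$ with $m+\delta^2<0$, and set $R=2R_\delta$. Suppose that $\overline\cN$ is complete and that $\cN$ is spin and satisfies $\mu\geq|J|$. Take $X=\cN$, which has no boundary, so that $\psi=0$ is admissible. The closed $R_\delta$-neighborhood of a compact subset of $\cE$ is the same in $X$ as in $M$. It is a closed subset of $\overline\cN$, hence complete, and hence compact by the Hopf--Rinow argument. Now \eqref{eq:plus} and Proposition~\ref{prop:approx} give
\[
0\leq m+\inf_{u\in u_0+\cC_+}\|\tD u\|^2\leq m+\delta^2,
\]
a contradiction.
\end{proof}

Theorem~\ref{thm:C} follows at once, because under its hypotheses none of the three alternatives in Theorem~\ref{thm:B} can occur.

\appendix

\section{Regularity at the boundary}\label{app}

We use the following classical fact; see \cite[Theorem~3.7]{BC}. Consider a first order elliptic system with Lipschitz leading coefficients, bounded lower order coefficients and right-hand side in $L^2_{\mathrm{loc}}$. Then every weak solution in $L^2_{\mathrm{loc}}$ belongs to $H^1_{\mathrm{loc}}$ in the interior. The boundary version below is also standard (compare \cite[\S7]{BB}), and we include a direct proof.

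\begin{lem}\label{lem:reg}
Let $w,\varphi\in L^2(X,S)$ satisfy $(w,\tD v)=(\varphi,v)$ for all $v\in\cC_+$. Then $w$ is locally $H^1$ up to the boundary, $\tD w=\varphi$, and $\chi w=-w$ on $\partial X$.
\end{lem}

\begin{proof}
In the interior this is the fact just quoted. Near a boundary point, choose coordinates $(y,t)$, $t\geq0$, and an orthonormal frame such that $\partial_t=e_n=\nu$ along $\partial X=\{t=0\}$. In the induced trivialization, $\chi=ic(e_n)$ is a constant matrix. Let
\[
L=a^0\partial_t+\sum_{j<n}a^j\partial_{y^j},\qquad a^0=\sqrt{\det g}\;c(\dd t),\qquad a^j=\sqrt{\det g}\;c(\dd y^j).
\]
After the terms of order zero are moved to the right, the hypothesis reads $\int_{t>0}\langle w,Lv\rangle=\int_{t>0}\langle\varphi',v\rangle$, with Lebesgue measure and some $\varphi'\in L^2$. Suppressing $y$, extend everything to $t<0$ by
\[
w(-t)=-\chi w(t),\quad\varphi'(-t)=\chi\varphi'(t),\quad a^0(-t)=\chi a^0(t)\chi,\quad a^j(-t)=-\chi a^j(t)\chi .
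\]
At $t=0$ the matrix $\chi$ commutes with $a^0$ and anticommutes with the other $a^j$. So the extended operator $L$ has Lipschitz coefficients, and it is elliptic.

For a test spinor $\phi$ on the doubled chart, put $\phi^*(t)=\chi\phi(-t)$. Then $(L\phi)(-t)=-\chi(L\phi^*)(t)$, and the restriction of $\phi+\phi^*$ to $t\geq0$ lies in $\cC_+$. Therefore
\[
\int\langle w,L\phi\rangle=\int_{t>0}\langle w,L(\phi+\phi^*)\rangle=\int_{t>0}\langle\varphi',\phi+\phi^*\rangle=\int\langle\varphi',\phi\rangle .
\]
By interior regularity, the extension of $w$ is $H^1$ across $t=0$. Its traces from the two sides agree, which says that $w=-\chi w$ on $\partial X$.
\end{proof}

\end{document}
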